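# Percolation of the Localization Landscape on the Bethe Lattice: Mean-Field Criticality at Every Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Localization Landscape Theory (LLT) associates with the Anderson model a percolation problem whose correlations have infinite range. Tonetti, Cugliandolo and Tarzia found mean-field behavior for this problem on the Bethe lattice, numerically for branching number $K=2$ and analytically within a high-connectivity approximation. We prove mean-field criticality for every $K\ge2$, and for every disorder and spectral shift at which the mean landscape is finite. The connectivity function lies within constant factors of a pure exponential, and $\gamma=\nu=1$. We also show that the critical cluster is finite, that $\beta=1$ and $\delta=2$, and we determine the one-arm probability, up to constants, across the critical window. Finally, we prove that the percolation threshold is comparable to the inverse of the mean landscape. Hence, for every $K$, the percolation line leaves the band edge at $W_{\min}$ at a linear rate.

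## I. Introduction

Disorder can trap a quantum particle by interference, and the mobility edge separates the trapped states from the extended ones [1]. The LLT of Filoche and Mayboroda [2] describes this trapping through an effective potential $1/u$, where $u$ is the response to a uniform source. Filoche, Pelletier, Delande and Mayboroda proposed that the mobility edge is the energy at which the sublevel sets of $1/u$ begin to percolate [3].

The Bethe lattice is a natural place to test this proposal, because its Anderson transition has been studied in detail by physical [4,5] and rigorous [6,7] methods. Tonetti, Cugliandolo and Tarzia carried out the test [8,9]. They concluded that LLT percolation has ordinary mean-field criticality, unlike the Anderson transition. Their evidence comes from a numerical solution of the cavity equations at $K=2$, and from a high-connectivity approximation in which the occupations along a path form a Markov chain.

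At fixed $K$, the tree geometry alone does not give this conclusion. Each $u_i$ depends on all the on-site energies, and for the standard shift it is unbounded. A long occupied path is exponentially unlikely. Conditioning on it could therefore favor rare, very high peaks of the landscape and change the critical behavior.

The closest rigorous work concerns level sets of the Gaussian free field on regular trees. Their threshold was characterized by Sznitman [10], the two phases were studied by Abächerli and Černý [11], and the critical asymptotics were obtained by Černý and Locher [12]. These papers use the Gaussian Markov structure of that field, which the landscape does not have. Lyons [13] developed second-moment methods for *quasi-Bernoulli* percolation on trees, in which connection probabilities factorize up to constants. Our main task is to prove a strong property of this kind for the landscape.

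### A. Main results

We show that connection events in different branches of the tree factorize up to a constant, however small their probabilities are. We also show that the decay rate of the connectivity function varies with the energy at a rate bounded above and below. These two facts give the critical behavior (Theorem 1). We then locate the threshold in terms of the mean landscape (Theorem 2). Table I compares these results with the earlier ones.

**Table I.** Relation to Refs. [8,9].

| Result | Refs. [8,9] | This paper (all $K\ge2$) |
|---|---|---|
| No power-law correction to $C_{\rm perc}(r)$ | Numerical; approximate for $K\gg1$ | Proved |
| $\gamma=\nu=1$ | Numerical; approximate for $K\gg1$ | Proved |
| Continuity of the transition | Assumed in the stability analysis | Proved |
| $\beta=1$, $\delta=2$, one-arm probability | Not derived in Ref. [9] | Proved |
| Linear onset at $W_{\min}$ | Approximate for $K\gg1$ | Proved |

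### B. Layout of the paper

Section II defines the model and Sec. III states the results. Section IV controls the rare large values of the landscape, and Sec. V proves the factorization property. The two theorems are derived in Sec. VI, and we conclude in Sec. VII.

## II. The Localization Landscape on the Bethe Lattice

### A. Model and main observables

We work on the infinite tree of degree $K+1$, with $K\ge2$ and hopping $t=1$. The disorder is independent and uniform on $[-W/2,W/2]$, with $W>0$. As in Ref. [9], we subtract the reference energy $E_{\rm sh}=-2\sqrt K-W/2-X$, with $X\ge0$. The shifted Hamiltonian is $\hat{\mathcal H}_+=\varepsilon-\hat{\mathcal A}$, where $\hat{\mathcal A}$ is the adjacency matrix and the $\varepsilon_i$ are uniform on

$$[a,b]=[\,2\sqrt K+X,\ 2\sqrt K+X+W\,].$$

For a set $V$ of sites, the Green's function and the landscape are the sums over walks

$$G^V_{ij}=\sum_{n\ge0}\ \sum_{\substack{i=i_0\sim\dots\sim i_n=j\\ i_0,\dots,i_n\in V}}\ \prod_{k=0}^n\frac1{\varepsilon_{i_k}},\qquad u^V_i=\sum_jG^V_{ij}.\tag{1}$$

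We omit $V$ when it is the whole tree. Equation (1) is the Neumann series for $\hat{\mathcal H}_+^{-1}$, and at $X=0$ it equals the limit $X\downarrow0$. Both quantities increase with $V$ and decrease with each $\varepsilon_j$.

Let $u_-$ and $u_+$ be the values of the landscape for $\varepsilon\equiv b$ and $\varepsilon\equiv a$. Thus $u_+=1/(a-K-1)$ if $a>K+1$, and $u_+=\infty$ otherwise. When $\mathbb E[u_i]<\infty$, we have $u_-<u_i<u_+$ almost surely. Keeping finitely many walks in Eq. (1) shows that

$$q(y)\equiv\Pr\{u_i\ge y\}>0\qquad\text{for all }y<u_+.$$

At energy $E_+$, site $i$ is *occupied* if $u_i\ge h\equiv1/E_+$. We write $x\leftrightarrow D$ if a path of occupied sites, endpoints included, joins $x$ to the set $D$. Let $\mathcal C$ be the cluster of a fixed site $o$. The observables are:

- the probability $p_n$ that a given path of $n$ sites is occupied, with $p_0=1$, and the connectivity function $C_{\rm perc}(r)=p_{r+1}$;
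- the average cluster size $S=\mathbb E|\mathcal C|/q(h)$;
- the one-arm probability $\Theta_r$ that $\mathcal C$ reaches distance $r$ from $o$;
- the percolation probability $P_\infty=\lim_r\Theta_r$.

We often use the Harris inequality [14]: two nonnegative functions of independent variables that are non-increasing in every variable are positively correlated. It applies to all connection events.

### B. Green's functions and cavity equations

Deleting an edge $\{z^-,z\}$ leaves a *branch* $B$ rooted at $z$. Its $n$th generation consists of its $K^{n-1}$ sites at distance $n$ from $z^-$. For $x\in B$, let $B_x$ be the sub-branch rooted at $x$, and put $g_x=G^{B_x}_{xx}$ and $w_x=u^{B_x}_x$. Decomposing walks gives the usual cavity relations [4,9]:

$$\frac1{g_x}=\varepsilon_x-\sum_{v\text{ child of }x}g_v,\qquad \pi(x)\equiv G^B_{zx}=\prod_{v\in[z,x]}g_v,\tag{2}$$

$$\frac1{G_{oo}}=\varepsilon_o-\sum_{z\sim o}g_z,\qquad u_o=G_{oo}\Big(1+\sum_{z\sim o}w_z\Big).\tag{3}$$

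Set $M=K^{-1/2}$. Since $M=1/(2\sqrt K-KM)$, induction on the depth of a truncated branch gives $g_x\le M$. Hence

$$\frac1b\le g_x\le M,\qquad \frac1b\le G^V_{ii}\le\frac{\sqrt K}{K-1}\le2,\qquad G_{ij}\le2M^{d(i,j)}.\tag{4}$$

The landscape equation implies

$$\varepsilon_iu_i=1+\sum_{j\sim i}u_j,\qquad\text{so that}\qquad u_j\le b\,u_i\quad(j\sim i).\tag{5}$$

Cutting a walk at its first and last visits to $j$ gives

$$G^V_{ik}=G^{V\setminus j}_{ik}+f_i\,G^V_{jj}\,f_k.\tag{6}$$

Here $f_i$ is the weight of the walks from $i$ stopped just before they first reach $j$, and $f_j=1$. Only $G^V_{jj}$ depends on $\varepsilon_j$. By Eq. (4), changing one on-site energy therefore changes $G^V_{ik}$ by a factor of at most $2b$. Equation (6) also gives

$$\partial u_i/\partial\varepsilon_j=-G_{ij}u_j.\tag{7}$$

Finally, define the landscape of a branch with *boundary value* $y\ge0$ by

$$u^{B,y}_x=u^B_x+y\,\pi(x),\qquad x\in B.\tag{8}$$

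For fixed $y$, this field depends only on the disorder in $B$. Cutting walks at their first exit from a branch gives two consistency properties. The true landscape on $B$ is $u^{B,y}$ with $y=u_{z^-}$. For $x\ne z$, the restriction of $u^{B,y}$ to $B_x$ is $u^{B_x,y'}$, where $y'$ is the value of $u^{B,y}$ at the parent of $x$.

## III. Results

We write $f\asymp g$ when $f/g$ lies between two positive constants. Unless stated otherwise, the constants $c,C$ may depend on $K$, $W$, $X$ and on a fixed compact interval of energies.

### A. Critical behavior

**Theorem 1.** *Let $K\ge2$, $W>0$ and $X\ge0$ be such that $\mathbb E[u_i]<\infty$. The limit $\lambda=\lim_np_n^{1/n}$ exists. The equation $K\lambda=1$ has exactly one solution $E_{+,\rm perc}$, which lies in $(1/u_+,1/u_-)$. Moreover, $P_\infty>0$ if and only if $E_+>E_{+,\rm perc}$.*

*Put $\Delta=E_+-E_{+,\rm perc}$ and $\xi=1/|\ln K\lambda|$. The following estimates hold uniformly for $r,n\ge1$ and for $E_+$ in any compact subinterval of $(1/u_+,1/u_-)$.*

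1. *$C_{\rm perc}(r)\asymp\lambda^r$ and $\xi\asymp|\Delta|^{-1}$. In particular, $C_{\rm perc}(r)\asymp K^{-r}e^{-r/\xi}$ for $\Delta\le0$.*
2. *$S\asymp|\Delta|^{-1}$ for $\Delta<0$, and $P_\infty\asymp\Delta$ for $\Delta>0$.*
3. *At $\Delta=0$, $\Pr\{|\mathcal C|\ge n\}\asymp n^{-1/2}$.*
4. *The one-arm probability satisfies*

$$\Theta_r\asymp\begin{cases}1/r,& r\le\xi,\\ |\Delta|\,e^{-r/\xi},& r>\xi,\ \Delta<0,\\ \Delta,& r>\xi,\ \Delta>0.\end{cases}$$

Thus $\beta=\gamma=\nu=1$ and $\delta=2$. In the terminology of Ref. [9], the hypothesis covers the bulk-edge shift for all $W>W_{\min}$ and the whole over-shifted regime.

### B. Onset of the percolation line

Reference [9] identifies $W_{\min}$, where the isolated eigenvalue of Ref. [15] meets the band edge, with the disorder at which $\mathbb E[u_i]$ diverges for $X=0$. We take this divergence as the definition of $W_{\min}$. For $X=0$, the quantity $E_{+,\rm perc}$ is the distance from the percolation line to the band edge.

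**Theorem 2.** *Whenever $\mathbb E[u_i]<\infty$,*

$$E_{+,\rm perc}\asymp1/\mathbb E[u_i],$$

*with constants that depend only on $K$ and on an upper bound for $b$.*

*For $X=0$ there is $W_{\min}\in(0,\infty)$ such that $\mathbb E[u_i]<\infty$ for $W>W_{\min}$, while $u_i=\infty$ almost surely for $W\le W_{\min}$. As $W\downarrow W_{\min}$,*

$$E_{+,\rm perc}\asymp W-W_{\min},$$

*with constants that depend only on $K$.*

## IV. Distributions and Extreme Values

### A. Moments of the cavity variables

In a branch rooted at $z$, let $Z_n=Z_n(z)$ be the sum of $\pi(x)$ over generation $n$, so that $w_z=\sum_{n\ge1}Z_n$. For $x$ in generation $n$, let $\pi^0(x)$ be the weight computed after deleting all later generations. Let $Z_n^0$ be the corresponding sum.

**Lemma 1.** *For all $W>0$ and $X\ge0$:*

*(a) $\pi^0(x)\le\pi(x)\le(n+1)\pi^0(x)$ in generation $n$.*

*(b) There is $\Lambda=\Lambda(W,X)$ such that $\Lambda^n/(2b)\le K\,\mathbb E Z_n\le\Lambda^n$.*

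*(c) With $\rho=\max(\Lambda,\sqrt M)$, we have $\mathbb E Z_n^p\le C_p\rho^{pn}$ for every integer $p\ge1$. The constant $C_p$ depends only on $K$ and $p$.*

The rate $\ln(\Lambda/K)$ is the free energy of Aizenman and Warzel at exponent one, and part (b) adapts their multiplicativity argument [6]. Part (c) follows the moment method for random cascades [16].

*Proof.* (a) For $v$ in generation $n+1-k$, let $g_v^0$ be the cavity function of the truncated branch, with $g_v^0=0$ when $k=0$. We claim that

$$0\le g_v-g^0_v\le M/(k+1).\tag{9}$$

This is clear for $k=0$. If it holds for $k-1$, then Eq. (2) gives

$$\frac{g_v}{g_v^0}=1+g_v\sum_{v'\text{ child of }v}(g_{v'}-g^0_{v'})\le1+\frac{KM^2}k=1+\frac1k,$$

which implies Eq. (9) for $k$. The product of these ratios over $k=1,\dots,n$ is at most $n+1$.

(b) Put $z_n=K\,\mathbb EZ_n=K^n\,\mathbb E\pi(x)$, with $x$ in generation $n$. The weight of a path of $n+m$ sites is $\pi(x)\pi'$, where $\pi'$ is the weight of a path of $m$ sites in $B_v$ and $v$ is a child of $x$. The Harris inequality gives $z_{n+m}\ge z_nz_m$.

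Apply Eq. (6) with $i=z$ and $j=k=x$. The factor $f_z$ does not involve $B_v$, so $\pi(x)\le2b\,G^{B\setminus B_v}_{zx}$. This last Green's function is independent of $\pi'$ and is at most $\pi(x)$. Hence $z_{n+m}\le2b\,z_nz_m$. Fekete's lemma, applied to both inequalities, proves (b).

(c) We use induction on $p$, the case $p=1$ being (b). Expand $Z_n^p$ over $p$-tuples of sites, and group the tuples by their last common ancestor $x$, in generation $k$.

For $k=n$ the group contributes $\pi(x)^p$. For $k<n$ it contributes $\pi(x)^p$ times at most $K^p$ monomials $\prod_vZ_{n-k}(v)^{p_v}$. Here $v$ runs over the children of $x$, $\sum_vp_v=p$, and every $p_v<p$.

By (a), $\pi(x)^p\le(k+1)M^{k(p-1)}\pi^0(x)$. The variable $\pi^0(x)$ and the variables $Z_{n-k}(v)$ are mutually independent. Therefore

$$\mathbb EZ_n^p\le C\sum_{k=1}^n(k+1)M^{k(p-1)}\Lambda^k\rho^{p(n-k)}\le C\rho^{pn}\sum_{k\ge1}(k+1)M^{k/2}.\qquad\square$$

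By Eqs. (3) and (4), the mean landscape is finite exactly when $\Lambda<1$. In that case

$$\mathbb E[u_i]\asymp\mathbb E[w_z]\asymp\frac1{1-\Lambda},\qquad (\mathbb E w_z^p)^{1/p}\le\frac{C_p}{1-\Lambda}.\tag{10}$$

We used $\Lambda\ge K\,\mathbb Eg_z\ge K/b$ and $1-\rho\ge(1-\sqrt M)(1-\Lambda)$. The implied constants depend only on $K$ and on an upper bound for $b$. From here until Sec. VI E we assume $\Lambda<1$, so that $\rho<1$.

### B. Local witnesses of large values

A large value of the landscape can be detected inside a finite ball. For a site $o$ and $R\ge1$, define

$$\mathcal B_R=\Big\{(R+1)\sum_{z\sim o}Z_R^0(z)>\rho^{R/2}\Big\},$$

where the branches point away from $o$. Let $\mathcal B_0$ be the sure event, and let $R_o$ be the largest $R$ for which $\mathcal B_R$ occurs.

The event $\mathcal B_R$ depends only on the disorder within distance $R$ of $o$. Raising on-site energies cannot increase $R_o$.

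**Lemma 2.** *For every $A>0$, $\sum_RA^R\Pr(\mathcal B_R)<\infty$. In particular, $R_o$ is almost surely finite. There is a constant $C_0$ such that, on $\{R_o=R\}$,*

$$u_x\le y_R\equiv C_0(Kb)^R\qquad\text{whenever }d(x,o)\le R.$$

*Proof.* Markov's inequality and Lemma 1(c) give $\Pr(\mathcal B_R)\le C_p(R+1)^p\rho^{pR/2}$ for every $p$. This proves the first claim.

On $\{R_o=R\}$, Lemma 1(a) gives $\sum_zZ_k(z)\le\rho^{k/2}$ for $k>R$. For $k\le R$ we use $Z_k\le K^k$. Equation (3) then gives $u_o\le C_0K^R$, and Eq. (5) extends the bound to the ball. $\square$

## V. Factorization of Connection Probabilities

Fix $h_1<u_+$, and put $q_0=q(h_1)$ and $\kappa=K/q_0$. All the estimates of this section are uniform in $h\le h_1$.

### A. Dependence on the boundary value

Let $D$ be a finite subset of a branch $B$ rooted at $z$. Put $P_D=\Pr\{z\leftrightarrow D\}$. Let $F_D(y)$ be the probability of the same connection when occupation is defined by $u^{B,y}\ge h$.

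On the event $u_{z^-}\ge y$ we have $u\ge u^{B,y}$ in $B$. The Harris inequality therefore gives

$$F_D(y)\le P_D/q(y),\qquad y<u_+.\tag{11}$$

The factor $1/q(y)$ exactly cancels the small probability of a large boundary value, so this bound alone cannot be summed over $y$. The next lemma replaces it by a power of $y$.

**Lemma 3.** *Define $\alpha$ by $M^{-\alpha}=\kappa$. There is a constant $C$ such that*

$$F_D(y)\le C(1+y)^\alpha P_D$$

*for every finite set $D$ and every finite $y\in[0,u_+]$.*

We first record how to move down a branch. For $r\ge0$, let $x$ run over the $K^r$ sites of $B$ at distance $r$ from $z$, and put $D_x=D\cap B_x$. Call $D$ *$r$-close* if it has a site at distance less than $r$ from $z$. Occupying a path of at most $r$ sites costs a factor of at least $q_0^r$, by the Harris inequality. Hence

$$\sum_xP_{D_x}\le\kappa^rP_D,\qquad\text{and}\qquad1\le\kappa^rP_D\ \text{ if $D$ is $r$-close}.\tag{12}$$

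Let $\mathcal E(D,r,y)$ be the sure event if $D$ is $r$-close. Otherwise, let it be the event that, for some $x$, the connection $x\leftrightarrow D_x$ holds for the field $u^{B_x,y}$.

This event depends only on the disorder in the branches $B_x$. By the consistency properties of Eq. (8), it occurs whenever $z\leftrightarrow D$ for a field $u^{B,y'}$ whose values at the parents of the sites $x$ are at most $y$. If $\Gamma\ge1$ and $F_{D_x}(y)\le\Gamma(1+y)^\alpha P_{D_x}$ for all $x$, then Eq. (12) gives

$$\Pr\mathcal E(D,r,y)\le\Gamma\kappa^r(1+y)^\alpha P_D.\tag{13}$$

*Proof of Lemma 3 when $u_+=\infty$.* Fix $n$. Let $\Gamma\ge1$ be the least constant for which the lemma holds for all sets $D$ within distance $n$ of the root. It is finite, because $P_D\ge q_0^{n+1}$ for every nonempty such set. We bound $\Gamma$ independently of $n$.

Put $o=z^-$. Let $\Phi_D$ be the probability of $z\leftrightarrow D$ for the field with random boundary value $u_o+1$. This field equals $u+\pi$, so it is at most $u+1$.

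Fix $R_0\ge1$. On $\{R_o<R_0\}$ the boundary value is at most $y_{R_0}+1$. By Eq. (11), this case contributes at most $C_1P_D$, where $C_1=1/q(y_{R_0}+1)$.

On $\{R_o=R\}$ with $R\ge R_0$, the connection implies both $\mathcal B_R$ and $\mathcal E(D,R,y_R+1)$. These two events depend on disjoint sets of sites. By Eq. (13),

$$\Phi_D\le\Big[C_1+\Gamma\sum_{R\ge R_0}\Pr(\mathcal B_R)\,\kappa^R(2+y_R)^\alpha\Big]P_D\le\Big[C_1+\frac\Gamma{2\kappa}\Big]P_D.\tag{14}$$

By Lemma 2, the last step holds for a sufficiently large $R_0$ that does not depend on $n$.

Now take any $y\ge0$, and let $r\ge1$ be the least integer with $yM^r\le1$. Then $\kappa^r\le\kappa(1+y)^\alpha$. At distance $r-1$ from $z$ we have $u^{B,y}\le u+yM^r\le u+1$. If $D$ is not $r$-close, it follows from Eqs. (12) and (14) that

$$F_D(y)\le\sum_x\Phi_{D_x}\le\Big[\kappa C_1+\frac\Gamma2\Big](1+y)^\alpha P_D.$$

If $D$ is $r$-close, the final bound follows directly from Eq. (12), since $C_1\ge1$. Thus $\Gamma\le\kappa C_1+\Gamma/2$, that is, $\Gamma\le2\kappa C_1$.

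*Proof when $u_+<\infty$.* By monotonicity it suffices to take $y=u_+$. Let $\Gamma\ge1$ be the least constant with $F_D(u_+)\le\Gamma P_D$ for all $D$ within distance $n$ of the root.

The field $u^{B,u_+}$ is at most its value for $\varepsilon\equiv a$, which is $u_+$. It satisfies the landscape equation in $B$, so its value at $z$ is at most

$$\frac{1+(K+1)u_+}{\varepsilon_z}=\frac{a\,u_+}{\varepsilon_z}.$$

This is at most $y_*=au_+/(a+W/2\kappa)<u_+$, except on an event of probability $1/(2\kappa)$ that depends only on $\varepsilon_z$. If $z\notin D$, summing over the children $x$ of $z$ gives

$$F_D(u_+)\le\sum_x\Big[\frac{F_{D_x}(u_+)}{2\kappa}+F_{D_x}(y_*)\Big]\le\Big[\frac\Gamma2+\frac\kappa{q(y_*)}\Big]P_D.$$

If $z\in D$, the final bound follows from Eq. (12). Hence $\Gamma\le2\kappa/q(y_*)$. $\square$

### B. The factorization inequality

**Proposition 4.** *Let $z_1,\dots,z_m$ be distinct neighbors of $o$, and let $D_l$ be a finite subset of the branch rooted at $z_l$ that points away from $o$. For every $R\ge0$,*

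$$\Pr\{R_o=R,\ z_l\leftrightarrow D_l\text{ for all }l\}\le C^{R+1}\Pr(\mathcal B_R)\prod_lP_{D_l}.\tag{15}$$

*Consequently, with a constant that does not depend on the sets $D_l$,*

$$\prod_lP_{D_l}\le\Pr\{z_l\leftrightarrow D_l\text{ for all }l\}\le C\prod_lP_{D_l}.\tag{16}$$

*Proof.* By Lemma 2, the event in Eq. (15) implies $\mathcal B_R$ and each of the events $\mathcal E(D_l,R,\min(y_R,u_+))$. These $m+1$ events are independent. Lemma 3 and Eq. (13) give Eq. (15), because $y_R$ grows exponentially and $m\le K+1$.

The sum over $R$ converges by Lemma 2, which proves the upper bound in Eq. (16). The lower bound is the Harris inequality. $\square$

## VI. The Percolation Transition

In this section $h$ ranges over a compact interval $J=[h_0,h_1]\subset(u_-,u_+)$, unless stated otherwise.

### A. The correlation function

Apply Eq. (16) at the $(n+1)$th site of a path of $n+m$ sites. Together with the Harris inequality, this gives

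$$p_np_m\le p_{n+m}\le Cp_np_{m-1}\le(C/q_0)\,p_np_m.$$

By Fekete's lemma, $\lambda(h)=\lim_np_n^{1/n}$ exists, and

$$c\lambda^n\le p_n\le\lambda^n,\qquad\lambda(h)\ge q(h).\tag{17}$$

### B. Dependence of the decay rate on the energy

**Proposition 5.** *For $h<h'$ in $J$,*

$$c(h'-h)\le\ln\lambda(h)-\ln\lambda(h')\le C(h'-h).$$

*Proof of the upper bound.* Since $h_1<u_+$, there are $\ell$ and $\eta>0$ such that $u_i\ge h_1$ whenever $\varepsilon\le a+\eta$ within distance $\ell$ of $i$.

Take a path of $n$ sites and $0<\tau\le1/2$. At the sites within distance $\ell$ of the path, of which there are at most $Cn$, replace $\varepsilon_j$ by

$$\varepsilon'_j=\varepsilon_j-\tau(\varepsilon_j-a).$$

The law of $\varepsilon'$ has density at most $(1-\tau)^{-Cn}$ with respect to the law of $\varepsilon$.

Let $i$ be on the path. If all the energies within distance $\ell$ of $i$ are at most $a+\eta$, then $u_i'\ge h_1$. Otherwise one of them has been lowered by at least $\tau\eta$. The direct walk to that site in Eq. (1) then gives $u'_i\ge u_i+\tau\eta b^{-\ell-2}$.

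For $h'-h=\tau\eta b^{-\ell-2}$, we conclude that $p_n(h)\le(1-\tau)^{-Cn}p_n(h')$. Taking $n$th roots proves the bound for small $h'-h$. Subdividing the interval proves it in general.

*Proof of the lower bound.* We show that each site of a long occupied path has a fixed chance of being able to interrupt it. Put $\eta_0=(h_0-u_-)/4$.

A site $o$ splits the path into pieces of $n_1$ and $n_2$ sites, and $p_n\ge q_0p_{n_1}p_{n_2}$. By Eq. (15) and Lemma 2, we can choose $R_0$ so that

$$\Pr\{\text{path occupied},\ R_o<R_0\}\ge p_n/2\tag{18}$$

for every $n$, every $o$ on the path and every level in $J$. Enlarge $R_0$ so that $2\sum_{k\ge R_0}\rho^{k/2}\le\eta_0$. On $\{R_o<R_0\}$ we then have

$$u_o\le U+\eta_0,\qquad U=G_{oo}\Big(1+\sum_{z\sim o}\sum_{k<R_0}Z_k(z)\Big).$$

The quantity $U$ is a continuous function of $\varepsilon_o$ and of finitely many cavity functions, and $U\le u_-$ when $\varepsilon\equiv b$. By Eq. (9), there is a radius $L$ such that $U\le u_-+\eta_0$ whenever $\varepsilon=b$ in the ball $Q_o$ of radius $L$ around $o$.

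Call $o$ *good* if $u_o\le u_-+2\eta_0$ after all the energies in $Q_o$ have been raised to $b$. This event depends only on the disorder outside $Q_o$. It contains $\{R_o<R_0\}$, because raising energies cannot increase $R_o$.

Equations (4), (5) and (7) give $|\partial\ln u_o/\partial\varepsilon_j|\le2b^L$ for $j\in Q_o$. If $o$ is good, two consequences follow:

- $u_j\le C$ for all $j\in Q_o$, whatever the energies in $Q_o$;
- $u_o<h_0$ on a corner of the cube $[a,b]^{Q_o}$ that has a fixed probability $c_0>0$.

Let $u_*$ be the minimum of $u$ on the path. Put $f=\psi(u_*)$, where $\psi$ equals $0$ below $h$, equals $1$ above $h'$, and is linear in between.

Condition on an outside configuration for which $o$ is good. Then $f$ is Lipschitz on the cube and vanishes on the corner. Let $\tilde f$ be its value for an independent copy of the inside energies. Replacing the coordinates one at a time gives

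$$c_0\,\mathbb E_{Q_o}f\le\mathbb E_{Q_o}|f-\tilde f|\le W\sum_{j\in Q_o}\mathbb E_{Q_o}\Big|\frac{\partial f}{\partial\varepsilon_j}\Big|.$$

Average over the outside configuration, use Eq. (18) at level $h'$, and sum over the sites $o$ of the path:

$$\frac{c_0}2\,n\,p_n(h')\le W\,\mathbb E\sum_{o\ \rm good}\ \sum_{j\in Q_o}\Big|\frac{\partial f}{\partial\varepsilon_j}\Big|.\tag{19}$$

Let $i$ be a site where the minimum $u_*$ is attained. Almost everywhere,

$$\Big|\frac{\partial f}{\partial\varepsilon_j}\Big|=\frac{\mathbf 1\{h<u_*<h'\}}{h'-h}\,G_{ij}u_j.$$

For good $o$ and $j\in Q_o$, Eq. (4) gives $G_{ij}u_j\le CM^{d(i,o)}$. The sum of these bounds along the path is bounded independently of $n$. Equation (19) becomes

$$c\,n\,(h'-h)\,p_n(h')\le p_n(h)-p_n(h').$$

Applying this on finer and finer subdivisions of $[h,h']$ gives $p_n(h)\ge e^{cn(h'-h)}p_n(h')$. Taking $n$th roots completes the proof. $\square$

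### C. Existence of the threshold

**Lemma 6.** *There is a constant $C$, depending only on $K$, such that $p_n(h)\le(2K)^{-n}$ for all $h\ge C/(1-\Lambda)$.*

*Proof.* Label the sites of the path $1,\dots,n$. Put $\sigma_k=1+\sum_vw_v$, where $v$ runs over the neighbors of site $k$ that are off the path. The $\sigma_k$ are independent, and

$$u_i=\sum_kG_{ik}\sigma_k\le2\sum_kM^{|i-k|}\sigma_k.$$

Let $c_1^{-1}=2\sum_{j\in\mathbb Z}M^{|j|/2}$. If $u_i\ge h$, then $\sigma_k\ge c_1hM^{-|i-k|/2}$ for some $k$.

Let $\ell_k$ be the number of integers $j$ with $\sigma_k\ge c_1hM^{-|j|/2}$. An occupied path must have $\sum_k\ell_k\ge n$. With $A=4K$, Eq. (10) and Markov's inequality give

$$\mathbb EA^{\ell_k}\le1+\Big(\frac{C_p}{h(1-\Lambda)}\Big)^p\sum_{j\ge0}A^{2j+1}M^{pj/2}.$$

Choose $p$ with $A^2M^{p/2}\le1/2$. The right side is then at most $2$ when $h(1-\Lambda)$ is large enough. Hence $p_n\le A^{-n}\prod_k\mathbb EA^{\ell_k}\le(2K)^{-n}$. $\square$

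If $u_+=\infty$, Lemma 6 provides a level $h<u_+$ with $K\lambda<1$. If $u_+<\infty$, Eq. (5) gives $u_i\le au_+/\varepsilon_i$. An occupied site then has $\varepsilon_i\le au_+/h$, so $\lambda(h)\to0$ as $h\uparrow u_+$.

In both cases $\lambda(h)\ge q(h)\to1$ as $h\downarrow u_-$. By Proposition 5, there is exactly one $h_c\in(u_-,u_+)$ with $K\lambda(h_c)=1$.

Set $E_{+,\rm perc}=1/h_c$ and $\mu=K\lambda$, and enlarge $J$ to contain $h_c$. Then $\mu-1$ has the sign of $\Delta$, and

$$|\mu-1|\asymp|\ln\mu|\asymp|\Delta|.\tag{20}$$

Together with Eq. (17), this proves part 1 of Theorem 1.

### B. Percolation probability and cluster size

For $\mu<1$, Eq. (17) gives

$$S=1+\frac{K+1}{q(h)}\sum_{r\ge1}K^{r-1}p_{r+1}\asymp\frac1{1-\mu}\asymp\frac1{|\Delta|}.$$

In a branch, let $N_n$ count the sites of generation $n$ that are connected to the root $z$, and put $\theta_n=\Pr\{N_n>0\}$. Then $q_0\theta_r\le\Theta_r\le(K+1)\theta_r$. We claim that

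$$\theta_n\asymp\frac1{s_n},\qquad s_n=\sum_{k=0}^{n-1}\mu^{-k}.\tag{21}$$

*Lower bound.* Equation (17) gives $\mathbb EN_n\asymp\mu^n$. There are at most $K^{2n-k}$ ordered pairs of sites in generation $n$ whose last common ancestor is in generation $k$. By Eq. (16), applied at that ancestor, such a pair is connected to $z$ with probability at most $Cp_{k-1}p_{n-k}^2$. Hence

$$\mathbb EN_n^2\le C\mu^{2n}s_n.\tag{22}$$

The Cauchy–Schwarz inequality gives $\theta_n\ge c/s_n$. This step is the second-moment argument of Ref. [13].

*Upper bound.* Fix $n$. Let $Y_k$ count the sites of generation $k$ that lie on an occupied path from $z$ to generation $n$, so that $\mathbb EY_1=\theta_n$.

For $k<n$, every site counted by $Y_k$ has a child counted by $Y_{k+1}$. The count increases whenever two children are counted. By the Harris inequality,

$$\mathbb EY_{k+1}-\mathbb EY_k\ge K^{k-1}p_k\,\theta_{n-k}^2\ge c\mu^k\theta_n^2.$$

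On the other hand, Eq. (16), applied at the sites of generation $k$, gives

$$\mathbb EY_{k+1}\le CK^kp_{k-1}\theta_{n-k}\le C\mu^k\theta_{n-k}.$$

Summing the increments and dividing by $\mu^k$, we obtain

$$\mu^{-k}\theta_n+s_k\theta_n^2\le C\theta_{n-k},\qquad1\le k<n.\tag{23}$$

Suppose first that $\mu\ge1$, so that $s_{2k}\le2s_k$. Put $x_k=s_k\theta_k$. Equation (23) with $n=2k$ gives $x_{2k}^2\le4Cx_k$. Since $x_1\le1$, we have $x_k\le\max(1,4C)$ whenever $k$ is a power of two. Also $x_n\le2x_k$ for $k\le n\le2k$. This proves Eq. (21) for $\mu\ge1$.

If $\mu<1$, monotonicity in $h$ and the case $\mu=1$ give $\theta_n\le C/n$. Let $m=\lceil\xi\rceil$, so that $\mu^{-m}\le C$. For $n\le m$ we have $s_n\le Cn$, and Eq. (21) follows. For $n>m$, Eq. (23) with $k=n-m$ gives $\theta_n\le C\mu^n/m$, while $s_n\le\xi\mu^{-n}$. This completes the proof of Eq. (21).

Equations (20) and (21) give part 4 of Theorem 1. Letting $n\to\infty$ gives $P_\infty=0$ for $\mu\le1$, and $P_\infty\asymp\mu-1$ for $\mu>1$. This completes part 2. By monotonicity in $h$, it also identifies $E_{+,\rm perc}$ as the percolation threshold.

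*The critical cluster.* Let $\mu=1$. The mean number of sites of $\mathcal C$ within distance $r$ of $o$ is at most $Cr$. Thus

$$\Pr\{|\mathcal C|\ge n\}\le\Theta_r+Cr/n\le C/r+Cr/n,$$

and the choice $r=\lceil\sqrt n\,\rceil$ gives the upper bound in part 3.

For the lower bound, put $N=\sum_{k=r+1}^{2r}N_k$, which is at most the size of the cluster of $z$. Equations (17), (21) and (22) give

$$\mathbb EN\asymp r,\qquad\Pr\{N>0\}\le C/r,\qquad\mathbb EN^2\le Cr^3.$$

For a small constant $c_2$, it follows that $\mathbb E[N;\,N\le c_2r^2]\le\frac12\mathbb EN$. The Cauchy–Schwarz inequality then gives

$$\Pr\{N>c_2r^2\}\ge\frac{(\mathbb EN)^2}{4\,\mathbb EN^2}\ge\frac cr.$$

Taking $r=\lceil\sqrt{n/c_2}\,\rceil$ completes the proof of Theorem 1. $\square$

### E. The threshold and the minimal disorder

We now prove Theorem 2. In this subsection the constants depend only on $K$ and on an upper bound for $b$.

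*Comparison with the mean landscape.* Suppose that $\Lambda<1$. Lemma 6 gives $h_c\le C/(1-\Lambda)$.

By Eq. (10) and the Paley–Zygmund inequality, $\Pr\{w_x\ge c/(1-\Lambda)\}\ge c_3>0$. There are at least $K^r$ sites $x$ at distance $r$ from $o$. Their outward variables $w_x$ are independent, and Eq. (5) gives $u_o\ge b^{-r}u_x\ge b^{-r}w_x$. Therefore

$$q\Big(\frac{c\,b^{-r}}{1-\Lambda}\Big)\ge1-(1-c_3)^{K^r}.\tag{24}$$

For a fixed large $r$, the right side exceeds $1/K$. Since $\lambda\ge q$, this gives $h_c\ge c/(1-\Lambda)$. With Eq. (10), we conclude that

$$E_{+,\rm perc}\asymp1-\Lambda\asymp1/\mathbb E[u_i].\tag{25}$$

*Dependence on the disorder.* Write $\varepsilon_i=a+W\zeta_i$, with $\zeta_i$ uniform on $[0,1]$. We claim that, for $W<W'$ in a bounded range,

$$\frac W{W'}\,\Lambda(W)\le\Lambda(W')\le\big[1-c(W'-W)\big]\Lambda(W).\tag{26}$$

On every finite subtree, $a-\hat{\mathcal A}$ is positive definite. Hence $\hat{\mathcal H}_+(W')\le(W'/W)\hat{\mathcal H}_+(W)$ there. Inverting and exhausting the branch gives $g_v(W')\ge(W/W')g_v(W)$. This proves the left inequality.

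For the right inequality, Eqs. (2) and (4) and monotonicity give

$$g_v(W')\le g_v(W)\,\phi(\zeta_v),\qquad\phi(\zeta)=\frac1{1+(W'-W)\zeta/b}.$$

Take $x$ in generation $n$, and reweight the law of the disorder by $\pi(x)$, evaluated at $W$. By the remark after Eq. (6), the conditional density of any $\zeta_v$ given all the other variables is then at least $1/(2b)$. The conditional mean of $\phi(\zeta_v)$ is therefore at most $1-c(W'-W)$. Removing the $n$ factors $\phi$ one at a time gives

$$\mathbb E\,\pi_{W'}(x)\le[1-c(W'-W)]^n\,\mathbb E\,\pi_W(x),$$

which proves Eq. (26).

*The onset.* Let $X=0$. As $W\to0$, we have $g_z\to M$, so $\Lambda\ge K\,\mathbb Eg_z\to\sqrt K>1$. The bound $g_v\le1/(\varepsilon_v-\sqrt K)$ gives

$$\Lambda\le\frac KW\ln\Big(1+\frac W{\sqrt K}\Big),$$

which tends to zero as $W\to\infty$.

By Eq. (26), $\Lambda$ is continuous and strictly decreasing in $W$. It therefore equals one at a single point $W_{\min}$, and $1-\Lambda\asymp W-W_{\min}$ just above that point. Equation (25) gives the linear onset.

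Finally, $u_o$ is non-increasing in $W$ for fixed $\zeta$. Letting $W\downarrow W_{\min}$ and then $r\to\infty$ in Eq. (24) shows that $u_o=\infty$ almost surely for $W\le W_{\min}$. $\square$

## VII. Conclusions

LLT percolation on the Bethe lattice has mean-field exponents at every connectivity, whenever the mean landscape is finite. The exponents do not depend on the disorder or on the spectral shift. The mechanism is that a high peak of the landscape increases connection probabilities by at most a power of its height, while its probability decays faster than any power.

This proves the percolation side of the comparison made in Refs. [8,9], and extends it to the critical point and to the percolating phase. For the Anderson transition, the physics literature finds a factor $r^{-3/2}$ in the eigenstate correlations and a jump of the inverse participation ratio [5,9]. We have not proved those statements. Theorem 1 does show that no shift with finite mean landscape can produce such a factor in $C_{\rm perc}$ or such a jump in $1/S$.

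Our estimates are two-sided bounds, and they leave open whether the critical amplitudes converge. They also concern the infinite tree, so the critical window on finite random regular graphs remains to be determined.

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] M. Filoche and S. Mayboroda, Proc. Natl. Acad. Sci. USA **109**, 14761 (2012).

[3] M. Filoche, P. Pelletier, D. Delande, and S. Mayboroda, *Anderson mobility edge as a percolation transition*, arXiv:2309.03813.

[4] R. Abou-Chacra, D. J. Thouless, and P. W. Anderson, J. Phys. C **6**, 1734 (1973).

[5] D. Prado Bandeira, A. Vecchiarelli, and M. Tarzia, *Anderson localization on the Bethe lattice*, arXiv:2606.24671.

[6] M. Aizenman and S. Warzel, *Resonant delocalization for random Schrödinger operators on tree graphs*, J. Eur. Math. Soc. **15**, 1167 (2013).

[7] A. Aggarwal and P. Lopatto, *Mobility edge for the Anderson model on the Bethe lattice*, arXiv:2503.08949.

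[8] L. Tonetti, L. F. Cugliandolo, and M. Tarzia, *Testing the Localization Landscape Theory on the Bethe lattice*, arXiv:2512.04037.

[9] L. Tonetti, L. F. Cugliandolo, and M. Tarzia, *Anderson localization and the Localization Landscape on the Bethe lattice: Exact results and limits of the landscape picture*, arXiv:2605.29745.

[10] A.-S. Sznitman, *Coupling and an application to level-set percolation of the Gaussian free field*, Electron. J. Probab. **21** (2016).

[11] A. Abächerli and J. Černý, *Level-set percolation of the Gaussian free field on regular graphs I: Regular trees*, arXiv:1909.01973.

[12] J. Černý and R. Locher, *Critical and near-critical level-set percolation of the Gaussian free field on regular trees*, arXiv:2302.02753; *Scaling limits for the critical level-set percolation of the Gaussian free field on regular trees*, arXiv:2510.14786.

[13] R. Lyons, *The Ising model and percolation on trees and tree-like graphs*, Commun. Math. Phys. **125**, 337 (1989); *Random walks, capacity and percolation on trees*, Ann. Probab. **20**, 2043 (1992).

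[14] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[15] G. Biroli, G. Semerjian, and M. Tarzia, Prog. Theor. Phys. Suppl. **184**, 187 (2010).

[16] J.-P. Kahane and J. Peyrière, Adv. Math. **22**, 131 (1976).
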